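\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bv}{\mathbf{v}}

\title{Positive travelling fronts for delayed reaction-diffusion
systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faria and Trofimchuk proved that monostable reaction-diffusion systems
with distributed delay, not necessarily quasi-monotone, have positive
travelling fronts of every sufficiently large speed. We give a short
proof of their theorem. The leading exponential term of the profile at
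$-\infty$ is prescribed in advance, and the correction is sought among
functions which decay faster than this term. On such functions the
linearized operator is invertible. A contraction then produces the
front, and its positivity and decay rate follow from the bound on the
correction. No Fredholm theory, Liapunov-Schmidt reduction or Laplace
transform estimates are needed.
\end{abstract}

\section{Introduction}

A delay in the reaction term often destroys the comparison principle,
on which many constructions of travelling fronts rest (see e.g.\
\cite{WZ}). Fast fronts can still be obtained by perturbation. The
difficulty is then to show that they are positive, as they must be in
a population model.

We consider this question for the system
\begin{equation}\label{e1.1}
\frac{\partial u}{\partial t}(t,x)=D\Delta u(t,x)+f(u_t(\cdot,x)),
\qquad t\in\R,\ x\in\R^p,
\end{equation}
where $D=\operatorname{diag}(d_1,\dots,d_N)$ with $d_i>0$,
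$f:\cC=C([-\tau,0];\R^N)\to\R^N$, and $u_t(\theta,x)=u(t+\theta,x)$.
Its spatially homogeneous solutions satisfy
\begin{equation}\label{e1.2}
u'(t)=f(u_t).
\end{equation}
A wave of speed $c>0$ in the direction of a unit vector $w$ is a
solution which depends only on $ct+w\cdot x$. We write it as
$u(t,x)=\psi(\eps(ct+w\cdot x))$ with $\eps=1/c$, so that the profile
$\psi$ solves
\begin{equation}\label{e1.3}
\eps^2D\psi''(t)-\psi'(t)+f(\psi_t)=0,\qquad t\in\R .
\end{equation}
All decay rates refer to this scaling, as they do in \cite{FT}.

Faria, Huang and Wu \cite{FHW} showed that a heteroclinic solution of
\eqref{e1.2}, leading from a hyperbolic equilibrium to an exponentially
stable one, persists in \eqref{e1.3} for small $\eps$; see also
\cite{OW}. Positive fronts were obtained in this way for scalar
equations with one discrete delay in \cite{FT06,ATV}, and for general
systems by Faria and Trofimchuk \cite{FT}. Later applications of the
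method can be found in \cite{HKNT,GEG}. Our purpose is to give a simple
proof of the main theorem of \cite[Section 4]{FT}.

We use the maximum norm $|\cdot|$ in $\R^N$ and the supremum norm
$\|\cdot\|_\infty$ in $\cC$. Inequalities are understood componentwise
and pointwise. The Fr\'echet derivative of $f$ is denoted by $f'$, and
$L=f'(0)$. The hypotheses are those of \cite{FT}:
\begin{description}
\item[(H1)] $f$ vanishes at $0$ and at a constant vector $K>0$.
\item[(H2)] (i) $f$ is of class $C^2$ and is bounded on bounded sets.
(ii) To each $M>0$ there corresponds $\beta>0$ such that
$f(\varphi)+\beta\varphi(0)\ge0$ whenever $0\le\varphi\le M$.
\item[(H3)] $K$ is locally asymptotically stable for \eqref{e1.2}, in
the sense that all characteristic roots of $y'(t)=f'(K)y_t$ have
negative real part. Every solution of \eqref{e1.2} with $u_0\ge0$ and
$u(0)>0$ tends to $K$ as $t\to\infty$.
\item[(H4)] The equation $y'(t)=Ly_t$ has a simple characteristic root
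$\la_0>0$ with an eigenvector $\bv>0$, and its other characteristic
roots have real part less than $\la_0$.
\end{description}
In (H3) we have spelled out the meaning in which local stability is
used in \cite[Section 3]{FT}, where it enters the computation of a
Fredholm index. With asymptotic stability in the sense of Liapunov
only, the theorem would be false (see the Appendix).

The proof in \cite{FT} perturbs a heteroclinic solution of
\eqref{e1.2} by functions which are $O(e^{\mu t})$ at $-\infty$, with
$\mu<\la_0$. The linearized operator then has a kernel, which is
handled by the Fredholm theory of Hale and Lin \cite{HL} and a
Liapunov-Schmidt reduction. Moreover, a perturbation which is small in
this norm may dominate the heteroclinic solution near $-\infty$. The
sign of the wave must therefore be recovered afterwards, by extending
an asymptotic theorem of Mallet-Paret \cite{MP} and making its Laplace
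transform estimates uniform in $\eps$.

Both difficulties disappear if one works with an exponent
$\gamma>\la_0$. We replace the leading term of the heteroclinic
solution by the corresponding exponential solution of the linearization
of \eqref{e1.3}, and look for a correction of order $e^{\gamma t}$. For
$\eps=0$ the linearized equation is now just an initial value problem
posed at $t=-\infty$, so it is uniquely solvable. The correction is
also too small to change the sign of the profile.

Several ingredients have precedents. Separating an explicit tail from a
more localized remainder is known as a far-field/core decomposition.
Avery and Gar\'enaux \cite{AG} combined it with Fredholm theory and a
preconditioner, inspired by \cite{GS}, to construct the critical front
of the extended Fisher-KPP equation; see also \cite{A}. Our operator
$P_\eps$ is a preconditioner of this kind. An exponent larger than
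$\la_0$ was used on a half-line in \cite{ATV}, to describe the kernel
of a scalar variational equation. The use of (H2)(ii) in Section 2, and
the final splitting of the line in Section 4, follow \cite{FT}.

The paper is organized as follows. In Section 2 we construct the
heteroclinic solution of \eqref{e1.2}. Section 3 gives the waves, and
in Section 4 we state the main theorem and deduce their positivity. The
Appendix contains the example concerning (H3), and plays no part in the
proof.

\section{A positive heteroclinic solution of Eq.\ (\ref{e1.2})}

Apart from existence and uniqueness for initial value problems, we need
only the following textbook facts on delay equations
\cite[Chapters 6 and 7]{HVL}. Let $A:\cC\to\R^N$ be bounded and linear.
The equation $y'(t)=Ay_t$ has finitely many characteristic roots in any
right half-plane. Let $Y$ be its fundamental matrix. For continuous
$h$, the solutions of $y'(t)=Ay_t+h(t)$ satisfy
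\begin{equation}\label{e2.1}
y(t)=y^0(t)+\int_s^tY(t-r)h(r)\,dr,\qquad t\ge s,
\end{equation}
where $y^0$ solves the homogeneous equation with $y^0_s=y_s$. If all
the roots have real part less than $a$, there is $C=C(A,a)$ such that
\begin{equation}\label{e2.2}
|Y(t-s)|\le Ce^{a(t-s)},\qquad
\|y^0_t\|_\infty\le Ce^{a(t-s)}\|y_s\|_\infty,\qquad t\ge s.
\end{equation}

Hypotheses (H1)--(H4) are assumed throughout Sections 2--4. Our first
lemma solves the initial value problem at $-\infty$.

\begin{lem}\label{L2.1}
Let $\gamma>\la_0$, and let $g:\R\times\cC\to\R^N$ be continuous, and
$C^1$ in its second argument. Suppose that $g(t,0)=O(e^{\gamma t})$ at
$-\infty$, and that $\|\partial_\varphi g(t,\varphi)\|\to0$ as
$(t,\varphi)\to(-\infty,0)$. Then
\[
y'(t)=Ly_t+g(t,y_t)
\]
has a solution on some interval $(-\infty,T]$ with
$y,y'=O(e^{\gamma t})$. Any two solutions which are $O(e^{\gamma t})$
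coincide near $-\infty$.
\end{lem}

\begin{proof}
Put $|y|_T=\sup_{t\le T}e^{-\gamma t}|y(t)|$, and use \eqref{e2.1},
\eqref{e2.2} with $A=L$ and $a\in(\la_0,\gamma)$. If $h$ is continuous
and $|h|_T<\infty$, then
\[
(Sh)(t)=\int_{-\infty}^tY(t-r)h(r)\,dr
\]
satisfies $|Sh|_T\le m|h|_T$, where
$m=\int_0^\infty e^{-\gamma r}|Y(r)|\,dr<\infty$. The function $Sh$
solves $y'(t)=Ly_t+h(t)$, being the locally uniform limit, as
$s\to-\infty$, of the solutions with $y_s=0$. It is the only solution
with $|y|_T<\infty$, because for such a solution the term $y^0(t)$ in
\eqref{e2.1} tends to $0$ as $s\to-\infty$.

We therefore seek fixed points of the map $y\mapsto S[g(\cdot,y_\cdot)]$.
Take any $R>2m|g(\cdot,0)|_0$, and then $T\le0$ so negative that
$\|\partial_\varphi g(t,\varphi)\|\le1/(2m)$ for $t\le T$ and
$\|\varphi\|_\infty\le Re^{\gamma T}$. On the ball $|y|_T\le R$ of
continuous functions the map has Lipschitz constant $1/2$, and the
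image of $0$ has norm at most $R/2$. Hence it has exactly one fixed
point in this ball, and the equation gives $y'=O(e^{\gamma t})$. The
last assertion holds because $R$ can be taken arbitrarily large.
\end{proof}

Set $z_0(t)=e^{\la_0t}\bv$ and $q=f-L$. Since $f$ is $C^2$,
\begin{equation}\label{e2.3}
|q(\varphi)|=O(\|\varphi\|_\infty^2),\qquad
\|q'(\varphi)\|=O(\|\varphi\|_\infty)\qquad\text{as }\varphi\to0.
\end{equation}

\begin{thm}\label{T2.2}
Eq.\ \eqref{e1.2} has a positive solution $u^*\in C^2(\R;\R^N)$ such
that $u^*\to K$ and ${u^*}''\to0$ at $+\infty$, and such that
$y^*=u^*-z_0$ and its first two derivatives are $O(e^{2\la_0t})$ at
$-\infty$.
\end{thm}

\begin{proof}
Apply Lemma \ref{L2.1} with $\gamma=2\la_0$ and
$g(t,\varphi)=q((z_0)_t+\varphi)$. This gives a solution $u^*=z_0+y^*$
of \eqref{e1.2} near $-\infty$, with $y^*,{y^*}'=O(e^{2\la_0t})$. As
$\bv>0$, it is positive on some interval $(-\infty,T]$. By (H3) it
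extends to $\R$ and tends to $K$, so it is bounded by some $M$. With
$\beta$ as in (H2)(ii), $e^{\beta t}u^*(t)$ is non-decreasing as long
as $u^*$ remains positive. Thus no component can reach zero.

Since $u^*\in C^1(\R;\R^N)$, we may differentiate \eqref{e1.2}:
\[
{u^*}''(t)=f'(u^*_t)({u^*}')_t,\qquad
{y^*}''(t)=L({y^*}')_t+q'(u^*_t)({u^*}')_t .
\]
The first expression tends to $0$ at $+\infty$, because
${u^*}'\to f(K)=0$. The second is $O(e^{2\la_0t})$ at $-\infty$, by
\eqref{e2.3}.
\end{proof}

\section{Travelling waves with prescribed decay at $-\infty$}

From now on, let $\gamma=3\la_0/2$ and $\rho(t)=\min\{1,e^{\gamma t}\}$.
We work in the Banach spaces
\begin{align*}
X&=\Big\{y\in C(\R;\R^N):\ y(+\infty)=0,\ \
\|y\|:=\sup_{t\in\R}\frac{|y(t)|}{\rho(t)}<\infty\Big\},\\
X^1&=\{y\in X:\ y'\in X\},\qquad \|y\|_1=\|y\|+\|y'\|.
\end{align*}
Linearizing the left-hand side of \eqref{e1.3} at $u^*$ gives
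\[
(\cL_\eps y)(t)=\eps^2Dy''(t)-y'(t)+f'(u^*_t)y_t .
\]
The set $\Gamma=\{u^*_t:t\in\R\}\cup\{0,K\}$ is a continuous image of
$[-\infty,\infty]$, hence compact in $\cC$. In particular,
$\ell=\sup_t\|f'(u^*_t)\|$ is finite. Since
$\|y_t\|_\infty\le\rho(t)\|y\|$, the operator $\cL_0:X^1\to X$ is
bounded.

\begin{lem}\label{L3.1}
$\cL_0:X^1\to X$ is an isomorphism.
\end{lem}

\begin{proof}
Let $h\in X$. Apply Lemma \ref{L2.1} with
$g(t,\varphi)=q'(u^*_t)\varphi-h(t)$, and continue the solution of this
linear equation forward. We find that $\cL_0y=h$ has exactly one
solution on $\R$ with $y,y'=O(e^{\gamma t})$ at $-\infty$. It remains
to see that $y$ and $y'$ tend to $0$ at $+\infty$.

By (H3), we can use \eqref{e2.1}, \eqref{e2.2} with $A=f'(K)$ and
$a=-2b$, for some $b>0$. With $C_1=Ce^{2b\tau}$ we get
$\|y_t\|_\infty\le\omega(t)$ for $t\ge s$, where
\[
\omega(t)=C_1e^{-2b(t-s)}\|y_s\|_\infty+C_1\int_s^te^{-2b(t-r)}
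\Big(\|f'(u^*_r)-A\|\,\|y_r\|_\infty+|h(r)|\Big)dr .
\]
Fix $s$ so large that $C_1\|f'(u^*_r)-A\|\le b$ for $r\ge s$. Then
$\omega'\le-b\omega+C_1|h|$, and $h(+\infty)=0$ implies
$\omega(+\infty)=0$. Thus $y\to0$, and $y'\to0$ by the equation. So
$\cL_0$ is bijective, and its inverse is bounded by the open mapping
theorem.
\end{proof}

\begin{lem}\label{L3.2}
There is $k>0$ such that, for all small $\eps>0$, there exists a linear
map $G_\eps:X\to X^1\cap C^2(\R;\R^N)$ with $\cL_\eps G_\eps h=h$ and
$\|G_\eps h\|_1\le k\|h\|$ for $h\in X$.
\end{lem}

\begin{proof}
Define
\[
(P_\eps y)_i(t)=\int_0^\infty e^{-s}\,y_i(t+\eps^2d_is)\,ds,
\qquad i=1,\dots,N.
\]
We have $\rho(t+s)\le e^{\gamma s}\rho(t)$ for $s\ge0$, and $P_\eps$
commutes with differentiation. Hence $P_\eps$ has norm at most $2$,
both on $X$ and on $X^1$, as soon as $\eps^2\gamma|D|\le1/2$. For
$y\in X^1$, an integration by parts gives
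\[
P_\eps y-\eps^2D(P_\eps y)'=y .
\]
It follows that $P_\eps y$ is $C^2$, that
$\eps^2D(P_\eps y)''-(P_\eps y)'=-y'$, and that
\[
(\cL_\eps P_\eps y-\cL_0y)(t)=f'(u^*_t)(P_\eps y-y)_t
=\eps^2f'(u^*_t)(DP_\eps y')_t .
\]
Thus $\cL_\eps P_\eps:X^1\to X$ differs from $\cL_0$ by at most
$2\ell|D|\eps^2$ in norm. For small $\eps$ it is therefore invertible,
with inverse of norm at most $2\|\cL_0^{-1}\|$. Take
$G_\eps=P_\eps(\cL_\eps P_\eps)^{-1}$ and $k=4\|\cL_0^{-1}\|$.
\end{proof}

We next adjust the tail of $u^*$. The characteristic matrix of
\eqref{e1.3} at $0$ is
\[
\Delta_\eps(\la)=\eps^2\la^2D-\la I+L(e^{\la\cdot}I).
\]
As $\la_0$ is a simple zero of $\det\Delta_0$, the implicit function
theorem gives a real zero $\la(\eps)$ of $\det\Delta_\eps$, continuous
in $\eps$, with $\la(0)=\la_0$. Simplicity also implies, by Jacobi's
formula for the derivative of a determinant, that the adjugate of
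$\Delta_0(\la_0)$ is not zero. Its range is then
$\ker\Delta_0(\la_0)=\R\bv$, so it maps some $\xi\in\R^N$ to $\bv$. Put
\[
\bv(\eps)=\operatorname{adj}\Delta_\eps(\la(\eps))\,\xi,\qquad
z_\eps(t)=e^{\la(\eps)t}\bv(\eps).
\]
Then $\bv(\eps)$ is continuous, $\bv(0)=\bv$, and
\begin{equation}\label{e3.1}
\eps^2Dz_\eps''(t)-z_\eps'(t)+L(z_\eps)_t=0 .
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$
on $[1,\infty)$. Our approximate profile and its error are
\[
U_\eps=u^*+\chi\cdot(z_\eps-z_0),\qquad
E_\eps(t)=\eps^2DU_\eps''(t)-U_\eps'(t)+f((U_\eps)_t).
\]
Note that $U_\eps=z_\eps+y^*$ on $(-\infty,0]$, and that
$U_\eps\to u^*$ uniformly on $\R$ as $\eps\to0$.

\begin{lem}\label{L3.3}
$E_\eps\in X$ for small $\eps$, and $\|E_\eps\|\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
The function $E_\eps(t)$ is continuous in $(\eps,t)$, vanishes for
$\eps=0$, and equals $\eps^2D{u^*}''(t)$ for $t\ge1+\tau$. Hence
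$E_\eps(+\infty)=0$, and $E_\eps/\rho\to0$ as $\eps\to0$, uniformly on
each half-line $[T,\infty)$. For $t\le0$, \eqref{e3.1} gives
\[
E_\eps(t)=\eps^2D{y^*}''(t)-{y^*}'(t)+Ly^*_t+q((z_\eps+y^*)_t).
\]
Let $\eps$ be so small that $\la(\eps)\ge7\la_0/8$. By Theorem
\ref{T2.2} and \eqref{e2.3}, the right-hand side is $O(e^{7\la_0t/4})$
at $-\infty$, uniformly in $\eps$. Thus $E_\eps(t)/\rho(t)\to0$ as
$t\to-\infty$, uniformly in $\eps$, and the lemma follows.
\end{proof}

\begin{thm}\label{T3.4}
For all small $\eps>0$, Eq.\ \eqref{e1.3} has a $C^2$ solution
$\psi_\eps=U_\eps+y_\eps$, where $y_\eps\in X^1$ and
$\|y_\eps\|_1\to0$ as $\eps\to0$.
\end{thm}

\begin{proof}
For $\psi=U_\eps+y$, Eq.\ \eqref{e1.3} reads
$\cL_\eps y+E_\eps+H_\eps(y)=0$, where
\[
H_\eps(y)(t)=f((U_\eps+y)_t)-f((U_\eps)_t)-f'(u^*_t)y_t .
\]
By Lemma \ref{L3.2}, it suffices to find a fixed point of
$y\mapsto-G_\eps(E_\eps+H_\eps(y))$.

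Since $f'$ is continuous and $\Gamma$ is compact, there is $\sigma>0$
such that $\|f'(u^*_t+\varphi)-f'(u^*_t)\|\le1/(2k)$ for $t\in\R$ and
$\|\varphi\|_\infty\le\sigma$. By Lemma \ref{L3.3}, for small $\eps$ we
have $\sup_\R|U_\eps-u^*|+2k\|E_\eps\|\le\sigma$. For $y,\tilde y$ in
the ball $\|y\|_1\le2k\|E_\eps\|$ of $X^1$, the mean value inequality
then yields
\[
|H_\eps(y)(t)-H_\eps(\tilde y)(t)|\le
\frac1{2k}\|(y-\tilde y)_t\|_\infty,\qquad t\in\R .
\]
As $H_\eps(0)=0$, this shows that $H_\eps$ sends the ball into $X$, and
that our map has Lipschitz constant $1/2$ there. The image of $0$ has
norm at most $k\|E_\eps\|$. So the map is a contraction of the ball
into itself, and we take $y_\eps$ to be its fixed point.
\end{proof}

\section{Positivity of the travelling waves}

We can now prove the theorem of Faria and Trofimchuk.

\begin{thm}\label{T4.1}
Assume {\rm(H1)--(H4)}. There is $c^*>0$ such that, for every
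$c=1/\eps>c^*$ and every unit vector $w\in\R^p$, Eq.\ \eqref{e1.1} has
a travelling wave $u(t,x)=\psi_\eps(\eps(ct+w\cdot x))$ with
\[
\psi_\eps>0\ \text{ on }\R,\qquad
\psi_\eps(-\infty)=0,\qquad\psi_\eps(+\infty)=K .
\]
Near $-\infty$, all components of $\psi_\eps$ are strictly increasing,
and $\psi_\eps(t)$ and $\psi_\eps'(t)$ are $O(e^{\la(\eps)t})$. Here
$\la(\eps)$ is the real zero of $\det\Delta_\eps$ which tends to
$\la_0$ as $\eps\to0$.
\end{thm}

\begin{proof}
Take $\psi_\eps$ from Theorem \ref{T3.4}. Then $\psi_\eps(+\infty)=K$,
and $\psi_\eps\to u^*$ uniformly on $\R$ as $\eps\to0$. For $t\le0$ we
have $\psi_\eps-z_\eps=y^*+y_\eps$, so
\begin{equation}\label{e4.1}
|\psi_\eps(t)-z_\eps(t)|+|\psi_\eps'(t)-z_\eps'(t)|\le
C_2e^{3\la_0t/2},\qquad t\le0,
\end{equation}
with $C_2$ independent of $\eps$. For small $\eps$ we have
$\la_0/2\le\la(\eps)\le5\la_0/4$ and $\bv(\eps)\ge\bv/2$. Hence
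\eqref{e4.1} gives the stated decay. Moreover, for $t\le0$ every
component of $z_\eps(t)$ and of $z_\eps'(t)$ is at least
$\alpha e^{5\la_0t/4}$, with $\alpha>0$ independent of $\eps$.

Choose $T\le0$ with $C_2e^{\la_0T/4}<\alpha$. By \eqref{e4.1},
$\psi_\eps>0$ and $\psi_\eps'>0$ on $(-\infty,T]$. On the fixed
half-line $[T,\infty)$ the components of $u^*$ have a positive lower
bound, so $\psi_\eps>0$ there as well when $\eps$ is small.
\end{proof}

\begin{rem}
The proof covers unequal diffusion coefficients directly. The
boundedness of $f$ on bounded sets, assumed in (H2)(i), has not been
used.
\end{rem}

\section{Appendix}

We show here that the stability in (H3) has to be understood in the
linearized sense.

\begin{prop}\label{P5.1}
Let $N=2$, $D=I$, $\tau=\pi$ and $K=(1,1)$. There is an $f$ satisfying
{\rm(H1)}, {\rm(H2)}, {\rm(H4)} and the attractivity condition in
{\rm(H3)}, with $K$ asymptotically stable for \eqref{e1.2} in the sense
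of Liapunov, such that for all small $\eps>0$ no solution of
\eqref{e1.3} connects $0$ to $K$.
\end{prop}

\begin{proof}
Let $F^0(u)=2u_1(1+u_1^2)^{-1}K-u$ for $u\in\R^2$. Every solution of
$u'=F^0(u)$ with $u_1(0)>0$ tends to $K$, and $(F^0)'(K)=-I$. Take a
closed disc $B$ centred at $K$, contained in the open positive
quadrant, on which $(u-K)\cdot F^0(u)<0$ for $u\ne K$. Let $\eta$ be
smooth and supported in $B$, with $\eta(K)=1$ and $0\le\eta<1$
elsewhere. With $J(u_1,u_2)=(-u_2,u_1)$, define
\begin{gather*}
F(u)=(1-\eta(u))F^0(u)+\eta(u)J(u-K),\\
Q(\varphi)=\varphi_1(0)-\varphi_1(-\pi)
-\int_{-\pi}^0F_1(\varphi(\theta))\,d\theta,\\
f(\varphi)=F(\varphi(0))-\big(0,\ 2\eta(\varphi(0))Q(\varphi)\big).
\end{gather*}
If $\varphi(0)\notin B$, then $f(\varphi)=F^0(\varphi(0))$, while on
$B$ the coordinates are bounded away from zero. From this, (H1), (H2)
and (H4) follow, with $\la_0=1$ and $\bv=K$.

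The solutions of \eqref{e1.2} considered in (H3) are global, since $f$
grows at most linearly, and positive, by (H2)(ii). The first equation
gives $Q(u_t)=0$ for $t\ge\pi$, so from then on $u'=F(u)$. Such a
solution enters $B$, and $(u-K)\cdot F(u)<0$ on $B\setminus\{K\}$.
Hence it tends to $K$. The same inequality, with continuous dependence
on $[0,\pi]$, shows that $K$ is Liapunov stable.

Put $\delta=\eps^2$, and let $\nu/2$ be a global Lipschitz constant of
$F$. Since $F'(K)=J$, the characteristic equation of \eqref{e1.3} at
$K$ is
\[
\la^2(1-\delta\la)^2+1=2\delta\la(1-e^{-\pi\la}).
\]
In the strip $-\nu\le\operatorname{Re}\la\le0$ we have
$|1-\delta\la|\ge1$, so the roots in this strip stay bounded as
$\delta\to0$ and can accumulate only at $\pm i$. But the roots near
$\pm i$ are $\pm i+\delta+O(\delta^2)$. For small $\delta$ the strip
therefore contains no roots.

Let $\psi$ be a bounded solution of \eqref{e1.3} with
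$\psi(+\infty)=K$. Solving \eqref{e1.3} for $\psi'$, and using the
boundedness of $\psi$, we get $\psi'=P_\eps[f(\psi_\cdot)]$. Thus
$\psi'$ is bounded and tends to $0$ at $+\infty$. Now $(K,0)$ is a
hyperbolic equilibrium of the first order system for $(\psi,\psi')$,
and all its stable roots have real part less than $-\nu$. By the stable
manifold theorem \cite[Chapter VIII]{DGVW}, solutions which converge to
it do so at the rate $O(e^{-\nu t})$. Hence
$n=\sup_{t\in\R}e^{\nu t}|\psi'(t)|$ is finite, and
$|\psi(t)-K|\le ne^{-\nu t}/\nu$. The first equation of \eqref{e1.3}
gives $Q(\psi_t)=\delta(\psi_1'(t)-\psi_1'(t-\pi))$. Consequently
\[
|f(\psi_t)|\le\Big(\frac12+2\delta(1+e^{\pi\nu})\Big)ne^{-\nu t},
\qquad t\in\R,
\]
and $\psi'=P_\eps[f(\psi_\cdot)]$ obeys the same bound. For small
$\delta$ this forces $n=0$, that is, $\psi\equiv K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV} M. Aguerrea, S. Trofimchuk and G. Valenzuela, Uniqueness
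of fast travelling fronts in reaction-diffusion equations with delay,
\emph{Proc. R. Soc. A} 464 (2008), 2591--2608; arXiv:0804.0377.

\bibitem{A} M. Avery, Front propagation close to the onset of
instability, arXiv:2310.13602.

\bibitem{AG} M. Avery and L. Gar\'enaux, Spectral stability of the
critical front in the extended Fisher-KPP equation, arXiv:2009.01506.

\bibitem{DGVW} O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and
H.-O. Walther, \emph{Delay Equations: Functional-, Complex-, and
Nonlinear Analysis}, Springer, New York, 1995.

\bibitem{FHW} T. Faria, W. Huang and J. Wu, Travelling waves for
delayed reaction-diffusion equations with global response,
\emph{Proc. R. Soc. A} 462 (2006), 229--261.

\bibitem{FT06} T. Faria and S. Trofimchuk, Nonmonotone travelling waves
in a single species reaction-diffusion equation with delay,
\emph{J. Differential Equations} 228 (2006), 357--376.

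\bibitem{FT} T. Faria and S. Trofimchuk, Positive travelling fronts for
reaction-diffusion systems with distributed delay,
\emph{Nonlinearity} 23 (2010), 2457--2481; arXiv:1005.2786.

\bibitem{GS} R. Goh and A. Scheel, Pattern-forming fronts in a
Swift-Hohenberg equation with directional quenching -- parallel and
oblique stripes, \emph{J. London Math. Soc.} 98 (2018), 104--128.

\bibitem{GEG} A. G\'omez, H. Elorreaga and C. Guayasam\'in, Existence
of traveling waves for a diffusive Nicholson equation with harvesting,
arXiv:2609.21166.

\bibitem{HL} J. K. Hale and X.-B. Lin, Heteroclinic orbits for retarded
functional differential equations, \emph{J. Differential Equations} 65
(1986), 175--202.

\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to
Functional Differential Equations}, Springer, New York, 1993.

\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and
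S. Trofimchuk, On the geometric diversity of wavefronts for the scalar
Kolmogorov ecological equation, arXiv:1903.10339.

\bibitem{MP} J. Mallet-Paret, The Fredholm alternative for functional
differential equations of mixed type, \emph{J. Dynam. Differential
Equations} 11 (1999), 1--47.

\bibitem{OW} C. Ou and J. Wu, Persistence of wavefronts in delayed
nonlocal reaction-diffusion equations, \emph{J. Differential Equations}
235 (2007), 219--261.

\bibitem{WZ} J. Wu and X. Zou, Traveling wave fronts of
reaction-diffusion systems with delay, \emph{J. Dynam. Differential
Equations} 13 (2001), 651--687.

\end{thebibliography}
\end{document}
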